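\documentclass{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf The Exact Limit on the Real Time Saved in a Barrier, and a Test in Total Reflection}

\vspace*{0.5in}
{\large\bf Abstract}
\end{center}

I find the exact largest time advance that a linear, passive, causal barrier can give to all pulses in a band, at given attenuation and distortion. The limit and the unique optimal transfer function come from the ground state of one Schr\"odinger equation. For half-bandwidth $\Omega$, amplitude transmission $e^{-A}$ and fixed distortion, the largest advance obeys $\Omega\tau=2A/\pi+O(A^{1/3})$. For barriers without transmission zeros it is only asymptotic to $\pi A/(\Omega\ln A)$. This bounds the band over which light can cross a totally reflecting stack in zero real time.

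\vspace*{0.4in}

Pulses sent through opaque barriers can emerge earlier than they would through vacuum [1]. Wu [2] ascribed this to propagation in imaginary time, and predicted that light needs no real time to cross the rarer medium in a total reflection. He did not determine for which pulses this can hold, or at what attenuation. The first purpose of this letter is to find the exact limit for linear passive barriers. The second is to make his proposal a quantitative test.

Let me recall what is known. A wave front never outruns light [3], and Gavassino and Disconzi [4] proved that an early tunneled packet carries no more probability than the leading tail of the incident one. Han [5] recently showed that a lossless reciprocal barrier of thickness $L$ and transmission amplitude $T$ has group delay at least $|T|L$ (I set $c=1$). That bound concerns one frequency and tends to zero with $|T|$.

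The closest work is that of Macke, S\'egard and Wielonsky [6]. For one band-limited pulse they minimized the mean-square gain outside the band. Their optimum is given by an operator equation with an implicit multiplier and is evaluated numerically. Passivity, however, limits the peak gain, which they did not optimize. They also noted that minimum-phase systems cannot equal their optimum, but did not find the deficit. Below I solve the peak-gain problem for all pulses in the band at once, derive its growth law, and find the minimum-phase deficit for this problem. I use the duality of Nehari and Sarason [7], and an extension of the Fourier invariance of the prolate operator exploited by Slepian and Pollak [8].

Consider a linear stationary barrier with one input and one output channel, and take the time dependence $e^{-i\omega t}$. The barrier is passive and causal when
\begin{equation}
S(\omega)=e^{-i\omega L}T(\omega)\ \mbox{ is analytic and }\ |S|\le 1\ \mbox{ for }\im\omega>0 .
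\label{S}
\end{equation}
This is the standard form of the two requirements [3]. I say that the barrier has advance $\tau>0$, amplitude $a=e^{-A}$ and distortion $\epsilon$ if, for some constant phase $\chi$,
\begin{equation}
\left|S(\omega)e^{i(\omega-\omega_0)\tau-i\chi}-a\right|\le\epsilon a
\quad\mbox{for almost all }|\omega-\omega_0|<\Omega .
\label{adv}
\end{equation}
Throughout, $0<\epsilon<1$ and $a(1+\epsilon)<1$. By Plancherel's theorem, (\ref{adv}) says that every pulse in the band emerges as a copy of itself, scaled by $a$, with relative root-mean-square error at most $\epsilon$. Its envelope takes the real time $t_R=L-\tau$ to cross. In the language of [2] one may call $A/\omega_0$ the imaginary time, but nothing below depends on this reading.

Introduce the parameters
\begin{equation}
\alpha\pm\beta=\artanh[a(1\pm\epsilon)],\quad
p=\tanh\alpha,\quad \rho=\tanh\beta=e^{-\pi\gamma},\quad
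\sigma=\frac{\Omega\tau}{2}.
\label{par}
\end{equation}
Then $0<\rho<p<1$. For an opaque barrier, $p=a[1+O(a^2)]$ and $\rho=\epsilon a[1+O(a^2)]$.

Now take as a model a particle on a sphere, with $s$ the cosine of its polar angle. Let its axially symmetric states obey
\begin{equation}
-\frac{d}{ds}\left[(1-s^2)\frac{d\psi}{ds}\right]+(\sigma^2s^2+2\gamma\sigma s)\psi=\lambda\psi,
\qquad -1\le s\le1 .
\label{sch}
\end{equation}
This is the angular Coulomb spheroidal equation. Its ground state $\psi$ is nondegenerate, and is analytic and positive on the closed interval. Put
\[
P(\sigma,\gamma)=\frac{\psi(1)}{\psi(-1)},\qquad
u(x)=\int_{-1}^{1}\psi(s)e^{i\sigma xs}ds,\qquad v(x)=u(-x).
\]
I use the variable $x=(\omega-\omega_0)/\Omega$, in which the band is $I=(-1,1)$. ``The half-plane'' will mean $\im x>0$. There I define
\[
W(x)=\left(\frac{x-1}{x+1}\right)^{i\gamma},\qquad W(\infty)=1 .
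\]

The main result is the following. {\it A transfer function satisfying (\ref{S}) and (\ref{adv}) exists if and only if
\begin{equation}
p\le P(\sigma,\gamma).
\label{main}
\end{equation}
At equality it is unique up to a constant phase, and equals}
\begin{equation}
S_0=e^{-2i\sigma x}\,\frac{Pu-Wv}{u-PWv}.
\label{opt}
\end{equation}

The proof uses two standard facts [9]. A bounded analytic function in the half-plane is bounded by the essential supremum of its boundary values. A function of the Hardy class $H^1$ has zero integral along the real axis.

I first restate the problem. We have $|W(x)|=e^{-\gamma\vartheta}$, where $\vartheta$ is the angle that $I$ subtends at $x$. So $|W|=\rho$ on $I$, and $|W|=1$ on the rest of the real axis. On the line $\im x=y$ the smallest value of $|W|$ is $W(iy)=e^{-2\gamma\arccot y}$. Set
\[
F=e^{2i\sigma x-i\chi}S,\qquad G=\frac{F-p}{1-pF}.
\]
The map $F\mapsto G$ preserves the unit disc and the real axis, and sends $a(1\pm\epsilon)$ to $\pm\rho$. It therefore takes the disc $|F-a|\le\epsilon a$ onto $|G|\le\rho$. Also $G+p=(1-p^2)F/(1-pF)$. Hence (\ref{S}) and (\ref{adv}) imply that, in the half-plane,
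\begin{equation}
|G|\le|W|,\qquad e^{-2i\sigma x}(G+p)\ \mbox{ is bounded}.
\label{G}
\end{equation}
The second function is then bounded by $2$. Conversely, let an analytic $G$ obey (\ref{G}). Then $S=e^{-2i\sigma x}(G+p)/(1+pG)$ is bounded and has boundary modulus at most $1$, so it satisfies (\ref{S}) and (\ref{adv}).

If $e^{2i\sigma x}h\in H^1$, then (\ref{G}) gives $(G+p)h/W\in H^1$. Integrating along the real axis,
\begin{equation}
p\int\frac{h}{W}\,dx=-\int\frac{G}{W}\,h\,dx,
\qquad\mbox{so}\qquad
p\left|\int\frac{h}{W}\,dx\right|\le\int|h|\,dx .
\label{dual}
\end{equation}
It remains to find a pair $G,h$ that gives equality.

Normalize $\psi(-1)=1$, so that $\psi(1)=P$. The operator in (\ref{sch}) acts on $e^{i\sigma xs}$ in the same way as $-\partial_x(1-x^2)\partial_x+\sigma^2x^2-2i\gamma\partial_x$. Integration by parts produces no boundary terms, and so
\begin{equation}
\left[(1-x^2)u'\right]'+2i\gamma u'+(\lambda-\sigma^2x^2)u=0 .
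\label{ode}
\end{equation}
The function $v$ obeys this equation with $\gamma$ replaced by $-\gamma$. Since $(1-x^2)W'=-2i\gamma W$, we have
\[
(1-x^2)(Wv)'+2i\gamma Wv=W(1-x^2)v'.
\]
One more differentiation shows that $Wv$ also solves (\ref{ode}). This is the key to the problem.

Integration by parts also gives
\begin{equation}
-i\sigma xe^{i\sigma x}u=1-Pe^{2i\sigma x}+\int_{-1}^1\psi'(s)e^{i\sigma x(s+1)}ds .
\label{parts}
\end{equation}
Integrating once more, and treating $v$ likewise, we find uniformly for $\im x\ge0$
\begin{equation}
\begin{split}
-i\sigma xe^{i\sigma x}u&=1-Pe^{2i\sigma x}+O(1/|x|),\\
-i\sigma xe^{i\sigma x}v&=P-e^{2i\sigma x}+O(1/|x|).
\end{split}
\label{asy}
\end{equation}
In the same way, $xu'=Pe^{i\sigma x}+e^{-i\sigma x}+O(1/|x|)$ for real $x$.

Next I show that $u$ has no zeros for $\im x\ge0$. By (\ref{ode}), the current
\[
(1-x^2)\im(\bar uu')+\gamma|u|^2
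\]
is constant on the real axis. Evaluating it at $x=1$ and at infinity gives $\gamma|u(1)|^2=(1-P^2)/\sigma$. The exponents of (\ref{ode}) at $x=1$ are $0$ and $i\gamma$, so the nonzero entire solution $u$ has $u(1)\ne0$. The current is thus positive. It follows that $P<1$ and that $u$ has no real zeros.

The eigenvalue $\lambda$ is continuous in $(\sigma,\gamma)$ by the min-max principle. Matching at $s=0$ the Frobenius solutions regular at $s=\pm1$ then shows that $\psi$ varies continuously in $C^2[-1,1]$. Hence (\ref{asy}) is locally uniform in $\gamma$. As $P<1$, zeros of $u$ cannot enter the half-plane from infinity, and we have seen that they cannot cross the real axis. By the argument principle their number is the same for all $\gamma>0$.

Choose $\gamma\ge\sigma$. The potential in (\ref{sch}) is then increasing, so the derivative of $(1-s^2)\psi'$ changes sign once, from negative to positive. Since $(1-s^2)\psi'$ vanishes at both ends, $\psi'\le0$. Now P\'olya's argument [10] applies. For $\im x>0$, the last two terms of (\ref{parts}) have total modulus less than $P+(1-P)=1$. So the number of zeros is zero.

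Define $G_0=-Wv/u$. The ratio $v/u$ is analytic in the half-plane and, by (\ref{asy}), bounded. It has modulus $1$ on the real axis, where $v=\bar u$. Hence $|G_0|\le|W|$. Moreover $G_0+P=-Q/u$, where $Q=Wv-Pu$ solves (\ref{ode}).

Infinity is an irregular singular point of (\ref{ode}) of rank one. By the standard theorem on such points [11], one solution is asymptotic to $e^{i\sigma x}/x$ uniformly for $0\le\arg x\le\pi$, and another is asymptotic to $e^{-i\sigma x}/x$ on the positive imaginary axis. By (\ref{asy}), $xe^{i\sigma x}Q\to0$ on that axis. So $Q$ is a multiple of the first solution, and (\ref{asy}) shows that $e^{-2i\sigma x}Q/u$ is bounded. Thus $G_0$ obeys (\ref{G}) with $p=P$. For any $p\le P$ the function $(p/P)G_0$ obeys (\ref{G}), which proves that (\ref{main}) is sufficient.

For necessity take $h=u^2$. This is allowed because $e^{i\sigma x}u\in H^2$ by the Paley--Wiener theorem. The identity in (\ref{dual}), applied to $G_0$, gives
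\begin{equation}
P\int\frac{u^2}{W}\,dx=\int|u|^2dx .
\label{id}
\end{equation}
For any $G$ obeying (\ref{G}), the inequality in (\ref{dual}) now reads $p\le P$. Equality forces $-Gu^2/W=|u|^2$ almost everywhere, that is, $G=G_0$. This gives (\ref{opt}) and completes the proof.

The optimum is fully transparent outside the band and has error exactly $\epsilon a$ throughout it. A real system must also obey $S(-\bar\omega)=\overline{S(\omega)}$, which does not affect necessity. The function $S_0$ has this symmetry in $x$, so it is itself real when $\omega_0=0$. For a narrow band about a carrier, substitute $x=(\omega^2-\omega_0^2)/(2\Omega'\omega)$ in $S_0$, with $\Omega'=\Omega[1+O(\Omega/\omega_0)]$ chosen to map the band into $I$. This map preserves the half-plane and the symmetry. At fixed $\sigma$ it gives a real system with distortion $\epsilon+O(\Omega/\omega_0)$.

It is useful to have the limit in elementary terms. Let
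\begin{equation}
J=\min_{y\ge0}\,2(\sigma y+\gamma\arccot y).
\label{J}
\end{equation}
Taking $y=0$ gives $J\le\pi\gamma$, and $\arccot y\le1/y$ gives $J\le4\sqrt{\sigma\gamma}$. For $\sigma\ge\gamma$ we have $J=\pi\gamma$. For $\sigma<\gamma$, writing the minimizer as $y=\cot(\varphi/2)$ gives a cycloid,
\begin{equation}
\Omega\tau=\gamma(1-\cos\varphi),\qquad J=\gamma(\varphi+\sin\varphi),\qquad 0<\varphi<\pi .
\label{cyc}
\end{equation}
{\it The following bounds hold, the first always and the second whenever $J>1$:}
\begin{equation}
e^{-J}\le P\le10\,(J+1)\ln(4J)\,e^{-J}.
\label{two}
\end{equation}

For the first bound, move the contour on the left of (\ref{id}) to $\im x=y$. There $|1/W|\le e^{2\gamma\arccot y}$. By Plancherel's theorem, the integral of $|u|^2$ grows by a factor of at most $e^{2\sigma y}$. Minimizing over $y$ gives $Pe^J\ge1$.

For the second, put $r=J/(J+1)$ and $D(x)=G_0(x)-G_0(rx)$. Then $|D|\le2|W|$ on the real axis, and $e^{-2i\sigma rx}D$ is bounded in the half-plane. Therefore
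\[
|D(iy)|\le2e^{-2\sigma ry-2\gamma\arccot y}\le2e^{-rJ}\le2e^{1-J}.
\]
Let $\zeta=(J-1)/(2\gamma)$ and $y_n=r^{-n}\cot\zeta$. Then $|G_0(iy_0)|\le W(iy_0)=e^{1-J}$. Since $\cos\zeta\ge1-2\zeta/\pi\ge1/J$ and $\sin\zeta\le J/(2\gamma)$, we have $2\sigma y_0\ge4\sigma\gamma/J^2\ge1/4$. As $\ln(1/r)\ge1/(J+1)$, the choice $N=\lceil(J+1)\ln(4J)\rceil$ gives $2\sigma y_N\ge J$. Hence $|G_0(iy_N)+P|\le2e^{-J}$. Adding the differences $D(iy_1),\dots,D(iy_N)$ yields $P\le(e+2eN+2)e^{-J}$, which implies (\ref{two}).

A different test function controls the range $\sigma>\gamma$. Let $\nu=(\sigma-\gamma)/3$ and $b=[\sin(\nu x)/(\nu x)]^6$. Then $h=e^{-2i\gamma x}b$ is allowed in (\ref{dual}). The function $R=\rho e^{-2i\gamma x}/W$ has $|R|\le1$ on the real axis, and equals $\exp[2i\gamma(\artanh x-x)]$ on $I$. Treating $|x|\le1/2$ and $|x|>1/2$ separately gives $|R-1|\le16(\gamma+1)|x|^3$. Now (\ref{dual}) says that $|\int bR\,dx|\le(\rho/p)\int b\,dx$. Hence
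\begin{equation}
1-\frac{\rho}{p}\le16(\gamma+1)\frac{\int|x|^3b\,dx}{\int b\,dx}
=\frac{C(\gamma+1)}{(\sigma-\gamma)^3},
\label{cube}
\end{equation}
where $C$ is an absolute constant.

The possible advances are therefore bounded. By (\ref{two}), $P\to1$ as $\sigma\to0$, so small advances are possible. Also $P$ decreases with $\sigma$, because (\ref{G}) remains true when $\sigma$ is lowered. The decrease is strict: otherwise uniqueness would give the same $G_0$ for two values of $\sigma$, contrary to (\ref{asy}). {\it So the largest advance $\tau_{\max}$ is the unique root of $P(\Omega\tau/2,\gamma)=p$.}

Now let $A\to\infty$. If $\epsilon=e^{-\mu A}$ with fixed $\mu>0$, then (\ref{cyc}) and (\ref{two}) give
\begin{equation}
\frac{\Omega\tau_{\max}}{A}\to\frac{1+\mu}{\pi}(1-\cos\varphi),
\qquad\mbox{where}\quad\varphi+\sin\varphi=\frac{\pi}{1+\mu}.
\end{equation}
{\it If instead the distortion is fixed, then}
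\begin{equation}
\Omega\tau_{\max}=\frac{2}{\pi}A+O(A^{1/3}).
\label{law}
\end{equation}
Indeed, $\pi\gamma=A+O(1)$ and $\rho/p\to\epsilon$, so (\ref{cube}) gives the upper estimate. For the lower one, take $\varphi=\pi-\delta$ in (\ref{cyc}), with $\gamma(\delta-\sin\delta)=\ln(p/\rho)$. Then $P\ge e^{-J}=p$, so this advance is possible. Since $\delta=O(\gamma^{-1/3})$, it satisfies $\Omega\tau=\gamma(1+\cos\delta)=2\gamma-O(\gamma^{1/3})$.

The coefficient $2/\pi$ is familiar from Bode's gain--phase relation, which gives the filter $W$ the group advance $2\gamma/\Omega$ at mid-band. Filters with mid-band advance proportional to $A$ are also known [12]. But the phase of $W$ is far from linear across the band. Equation (\ref{law}) shows that, to leading order, the same advance can be given to the whole band with any prescribed accuracy, and no more.

This cannot be done without transmission zeros. Suppose that $S$ has no zeros in the half-plane, as is the case for minimum-phase systems. It is then natural to measure distortion by
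\begin{equation}
|\ln F+A|\le\eta\quad\mbox{on }I,\qquad 0<\eta<A ,
\label{log}
\end{equation}
for some analytic branch of the logarithm. {\it A zero-free $S$ satisfying (\ref{S}) and (\ref{log}) exists if and only if}
\begin{equation}
\Omega\tau\le Z(A,\eta)\equiv\frac{\pi\sqrt{A^2-\eta^2}}{\arcosh(A/\eta)} .
\label{Z}
\end{equation}

The proof composes functions of positive imaginary part, a device that Gustafsson and Sj\"oberg used to bound metamaterials [13]. Let $K=-i\ln F$ and $A_1=\sqrt{A^2-\eta^2}$. Then $\im K\ge2\sigma\im x$. The map $G_1=(K-iA_1)/(K+iA_1)$ takes $\im K>0$ onto the unit disc. It takes the disc $|K-iA|\le\eta$ onto $|G_1|\le e^{-\pi\gamma_1}$, where $\pi\gamma_1=\arcosh(A/\eta)$. So $|G_1|\le|W_1|$, where $W_1$ is $W$ with $\gamma_1$ in place of $\gamma$. It follows that
\[
\frac{2\sigma y-A_1}{2\sigma y+A_1}\le|G_1(iy)|\le e^{-2\gamma_1\arccot y}.
\]
Comparing the terms of order $1/y$ as $y\to\infty$ gives $2\sigma\le A_1/\gamma_1$, which is (\ref{Z}).

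Conversely, $K=iA_1(1+W_1)/(1-W_1)$ has positive imaginary part, maps $I$ to the circle $|K-iA|=\eta$, and has $K(iy)/(iy)\to A_1/\gamma_1$. The Herglotz representation [9] then gives $\im K\ge(A_1/\gamma_1)\im x$. So $S=\exp(iK-2i\sigma x)$ has the required properties whenever (\ref{Z}) holds.

The two measures of distortion are comparable. Condition (\ref{log}) with $\eta=\ln(1+\epsilon)$ implies (\ref{adv}). For zero-free $S$, condition (\ref{adv}) implies the inequality in (\ref{log}) with $\eta=-\ln(1-\epsilon)$. A single branch serves for all of $I$, because $|F-a|\le2(\epsilon a/2)^{\vartheta/\pi}<a$ in a connected region adjoining $I$. {\it At fixed $\epsilon$, the best zero-free barrier therefore has $\Omega\tau\sim\pi A/\ln A$.} This falls short of (\ref{law}) by an unbounded factor.

I now turn to guided waves and total reflection. Let two prisms of index $n_1>1$ be separated by any lossless, nondispersive stack in $0<z<L$, with piecewise continuous index $1\le n(z)\le n_1$. A transverse electric wave with fixed tangential wave number $k$ obeys
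\begin{equation}
U''+(n^2\omega^2-k^2)U=0 .
\label{wave}
\end{equation}
The same equation describes a transverse electric mode of a filled waveguide whose cutoff, when empty, is $k$. {\it Every such stack satisfies (\ref{S}) and has no transmission zeros.}

To see this, let $q=\sqrt{n_1^2\omega^2-k^2}$, with $\im q>0$ for $\im\omega>0$. Take the solution with $U(L)=1$ and $U'(L)=iq$, and put $V=U'/(i\omega)$ and $Y=q/\omega$. Then
\[
\frac1T=\frac{YU(0)+V(0)}{2Y}.
\]
This is analytic for $\im\omega>0$, so $T$ has no zeros there. In that region $Y^2=n_1^2-k^2/\omega^2$ avoids $(-\infty,0]$, and $Y\to n_1$ at infinity. Hence $\re Y>0$. The flux $\Pi=\re(\bar UV)$ obeys
\[
\Pi'=-\im\omega\left[|V|^2+\left(n^2+\frac{k^2}{|\omega|^2}\right)|U|^2\right]\le-2\,\Pi\im\omega ,
\]
so $\Pi(0)\ge e^{2L\im\omega}\re Y$. The identity $|YU+V|^2=|\bar YU-V|^2+4\Pi\re Y$ now gives
\[
|S|\le|Y|/\re Y .
\]
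Thus $S$ has no poles and is bounded at infinity, and $|S|\le1$ for real $\omega$ with $n_1|\omega|>|k|$.

For real $\omega$ with $n_1|\omega|<|k|$, Eq.~(\ref{wave}) makes $U$ positive, decreasing and convex. Then $U(0)\ge1$ and $U'(0)\le-|q|$, so that $1/T=[U(0)-U'(0)/|q|]/2\ge1$. Finally, near $q=0$ the function $1/T$ is meromorphic in $q$ and has modulus at least $1$ for real $q$, so $T$ stays bounded there. The maximum principle now gives (\ref{S}).

This leads to the test I propose. Hold $k$ fixed, measure $T$ over a band, and determine $t_R$, $A$ and $\eta$ for which (\ref{log}) holds. Whatever the stack, they must satisfy
\begin{equation}
t_R\ge L-\frac{\pi\sqrt{A^2-\eta^2}}{\Omega\,\arcosh(A/\eta)} .
\label{test}
\end{equation}
{\it Zero real time is thus possible only if $\Omega L\le Z(A,\eta)$.} When $\Omega L\gg Z$, the crossing takes nearly the full light time, whereas the single-frequency bound [5] gives only about $e^{-A}L$. The limit is sharp among zero-free transfer functions. I do not claim that stacks of bounded index reach it.

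The uniform gap of [2] stays far below this limit. For $n=1$ and $\omega<|k|<n_1\omega$, put $\kappa=\sqrt{k^2-\omega^2}$. Then
\[
\frac1T=\cosh\kappa L+\frac i2\left(\frac\kappa q-\frac q\kappa\right)\sinh\kappa L .
\]
Let $L\to\infty$ with $\Omega L$ fixed, and write $\kappa_0=\kappa(\omega_0)$. Across the band,
\[
\ln T(\omega)=\ln T(\omega_0)+(\omega-\omega_0)L\,\omega_0/\kappa_0+o(1).
\]
The phase is flat, as Wu predicted, but the modulus is tilted. In this limit $t_R=0$ holds with distortion $\eta$ only up to $\Omega L=\eta\kappa_0/\omega_0$, however opaque the gap is.

It matters that $k$ is held fixed, and not the angle of incidence. At a fixed angle chosen so that $\kappa=q$, one has $T=1/\cosh\kappa L$ with $\kappa$ proportional to $\omega$, and this violates (\ref{S}). The reason is that an oblique plane front has been touching the interface at all earlier times. Such an arrangement does not test relativity (compare [14]).

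In summary, the real time that a passive causal barrier can save is fixed exactly by the ground state of (\ref{sch}). For an opaque barrier at fixed distortion it is asymptotically $2A/(\pi\Omega)$, and without transmission zeros it is $\pi A/(\Omega\ln A)$. Light can cross a totally reflecting stack in zero real time only within the band allowed by (\ref{test}).

\begin{center}
\vspace*{.05in}{\large\bf References}
\end{center}

[1]. A. Enders and G. Nimtz, {\it J. Phys. I France} {\bf 2}, 1693 (1992). A.M. Steinberg, P.G. Kwiat and R.Y. Chiao, {\it Phys. Rev. Lett.} {\bf 71}, 708 (1993). For a review see H.G. Winful, {\it Phys. Rep.} {\bf 436}, 1 (2006).

[2]. Z.C. Wu, {\it A Proposal of Testing Imaginary Time in a Total Reflection}, {\it J. Univ. Sci. Technol. China}, No. 5, 4 (1998).

[3]. L. Brillouin, {\it Wave Propagation and Group Velocity} (Academic, New York, 1960). J.S. Toll, {\it Phys. Rev.} {\bf 104}, 1760 (1956).

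[4]. L. Gavassino and M.M. Disconzi, {\it Subluminality of relativistic quantum tunneling}, arXiv:2208.09742.

[5]. M. Han, {\it Physical Transport, Information and Resource Limits}, arXiv:2612.15710 (2026), Theorem 1.1.

[6]. B. Macke, B. S\'egard and F. Wielonsky, {\it Phys. Rev.} {\bf E 72}, 035601 (2005), arXiv:physics/0503055.

[7]. Z. Nehari, {\it Ann. Math.} {\bf 65}, 153 (1957). D. Sarason, {\it Trans. Amer. Math. Soc.} {\bf 127}, 179 (1967).

[8]. D. Slepian and H.O. Pollak, {\it Bell Syst. Tech. J.} {\bf 40}, 43 (1961).

[9]. J.B. Garnett, {\it Bounded Analytic Functions} (Academic, New York, 1981), Chs. I and II.

[10]. G. P\'olya, {\it Math. Z.} {\bf 2}, 352 (1918).

[11]. F.W.J. Olver, {\it Asymptotics and Special Functions} (Academic, New York, 1974), Ch. 7, Secs. 1 and 2.

[12]. H.W. Bode, {\it Network Analysis and Feedback Amplifier Design} (Van Nostrand, New York, 1945). M. Kandic and G.E. Bridges, {\it Prog. Electromagn. Res. B} (2024), on capped reciprocal Butterworth filters.

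[13]. M. Gustafsson and D. Sj\"oberg, {\it New J. Phys.} {\bf 12}, 043046 (2010).

[14]. V.L. Brudny and W.L. Moch\'an, {\it Opt. Express} {\bf 9}, 561 (2001).

\end{document}
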